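\documentclass[11pt]{amsart}

\usepackage{amssymb,amsmath,a4wide}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\II}{\mathbb{I}}
\newcommand{\JJ}{\mathbb{J}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\oo}{\mathfrak{o}}
\newcommand{\gG}{\varGamma}
\newcommand{\gL}{\varLambda}
\newcommand{\gS}{\varSigma}
\DeclareMathOperator{\den}{den}
\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\End}{End}
\newcommand{\val}[4]{\begin{bmatrix} #1 & #2 \\ #3 & #4 \end{bmatrix}}
\newcommand{\sval}[4]{\left[\begin{smallmatrix} #1 & #2 \\ #3 & #4
   \end{smallmatrix}\right]}
\newcommand{\bs}[1]{\boldsymbol{#1}}
\newcommand{\pf}{\noindent{\sc Proof}: }

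\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{defin}{Definition}[section]
\numberwithin{equation}{section}

\begin{document}

\title[A short solution of the coincidence problem]
{A short solution of the coincidence problem\\ in dimensions two, three and four}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  The coincidence problem for a lattice or module $\gG$ asks which
  isometries $R$ make $\gG\cap R\gG$ a subgroup of finite index, what
  this index is, and how often each index occurs. We give a short
  proof of Baake's solution for the (hyper-)cubic lattices and the
  modules of type $H_2$, $H_3$ and $H_4$ in dimensions $d\le 4$. For
  $d=3$ and $d=4$, the index formulas and the Dirichlet series
  generating functions are read off from the Smith normal forms of two
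  $2\times2$ matrices. The same calculation counts the distinct
  intersections, also in the cases where they are fewer than
  originally stated.
\end{abstract}

\maketitle

\section{Introduction}

When two grains of a crystal or quasicrystal meet, their translation
modules $\gG$ and $R\gG$ may share a subgroup of finite index. Their
intersection is then called a \emph{coincidence site lattice} (CSL) or
\emph{module} (CSM). Following the classical work on cubic crystals
\cite{Grimmer,GBW} and the treatment of the plane in \cite{PBR}, Baake
\cite{B} gave the coincidence groups, index formulas and generating
functions for the main examples in dimensions $2$, $3$ and $4$.

Several of the proofs appeared later, and they use different methods.
Zeiner \cite{Z} proved the index formula for $D_4$ by two opposite
estimates, one from the greatest common divisor of a family of
determinants and one from counting points in a hypercube. Baake,
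Pleasants and Rehmann \cite{BPR} treated $3$-space through the ideal
theory of maximal quaternion orders. Baake and Zeiner \cite{BZ} wrote
the intersections in $4$-space as sums of one-sided ideals and counted
them by means of a criterion on greatest common left divisors; see
\cite{BZrev} for a survey. Zou \cite{Zou}, building on Fortes
\cite{Fortes}, expressed the index for $\ZZ^d$ through the minors of
$R$, without enumerating the rotations.

Our aim is to replace these separate arguments by one calculation. At
a given prime, a quaternion is a $2\times2$ matrix. A rotation of
$4$-space multiplies by one such matrix from the left and by another
from the right, so both can be brought to Smith normal form
independently. The rotation then only rescales the four matrix
entries. The resulting Eq.~\eqref{key} exhibits the index, the number
of rotations and the number of intersections, and its diagonal case
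solves the problem in $3$-space. No estimates are needed, and the
generating functions arise as Euler products from the start. The local
description of quaternion orders is classical \cite{Vig,Voight}; what
we contribute is its use for this purpose. No earlier result on
coincidences is assumed.

One part of the original statement needs a correction. In \cite{B},
each series is said to count both the rotations modulo symmetries and
the distinct intersections. The first claim always holds. The second
fails in $4$-space, as is known \cite{BGHZ,BZ}. It also fails for two
of the modules in $3$-space, for which we know of no earlier record.
We prove the first claim and determine the true number of
intersections in every case.

The article is organized as follows. Section~\ref{prelim} collects the
tools and states the result. Section~\ref{orders} contains the main
argument, which concerns maximal orders. All other examples differ
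from these only at the prime $2$. Section~\ref{crystals} makes this
adjustment for lattices, and Section~\ref{quasi} for modules. The two
new counts are derived in the Appendix.

\section{Preliminaries and the main result}\label{prelim}

Let $\gG$ be a finitely generated subgroup of $\RR^d$ that spans
$\RR^d$.

\begin{defin}
  An isometry $R\in\mathrm{O}(d)$ is a \emph{coincidence isometry} of
  $\gG$ when $\gG\cap R\gG$ has finite index in $\gG$ and in $R\gG$.
  Its \emph{index} is $\gS(R)=[\gG:\gG\cap R\gG]$. If $R$ is a
  coincidence rotation, we call $R\gG$ a \emph{copy} of $\gG$. We set
  \[
    \varPhi(s) \, = \sum_{\gG'} \, [\gG:\gG\cap\gG']^{-s}
    \qquad\text{and}\qquad
    \varPsi(s) \, = \sum_{X} \, [\gG:X]^{-s} ,
  \]
  where $\gG'$ runs through the copies and $X$ through the distinct
  intersections $\gG\cap\gG'$.
\end{defin}

Clearly, $R$ is a coincidence isometry if and only if it preserves the
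$\QQ$-span of $\gG$. Each copy comes from exactly $g$ rotations, where
$g$ is the order of the rotation symmetry group of $\gG$. Thus
$g\,\varPhi(s)$ counts the coincidence rotations by their index. Each
example below has an orientation reversing symmetry $S$, namely
complex conjugation, $-1$, or quaternion conjugation. Since
$RS\gG=R\gG$, it is enough to consider rotations.

\subsection{Quaternions}

Let $\tau=(1+\sqrt5\,)/2$. We treat two cases in parallel,
\[
   (K,\oo,\OO) \, = \, (\QQ,\ZZ,\JJ) \qquad\text{and}\qquad
   (K,\oo,\OO) \, = \, (\QQ(\tau),\ZZ[\tau],\II).
\]
Here, the Hurwitz ring and the icosian ring,
\[
  \JJ=\bigl\langle 1,i,j,\tfrac12(1,1,1,1)\bigr\rangle_{\ZZ}\, ,\qquad
  \II=\bigl\langle 1,i,\tfrac12(1,1,1,1),\tfrac12(1-\tau,\tau,0,1)
      \bigr\rangle_{\ZZ[\tau]}\, ,
\]
are maximal orders in the algebra $\HH(K)=K^4$ of Hamilton's
quaternions. We write $|x|^2=x\bar x$, $\tr x=x+\bar x$ and
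$\im x=\frac12(x-\bar x)$, and identify the pure quaternions with
$K^3$. The ring $\oo$ is a principal ideal domain, and we put
$N(\alpha)=[\oo:\alpha\oo]$. The letter $\pi$ denotes a prime of $\oo$,
up to units, and a subscript $\pi$ denotes completion. We call all
primes of $\ZZ[\tau]$ and all odd primes of $\ZZ$ \emph{good}.

Besides the Smith normal form, we use the following textbook facts;
see \cite[Chs.~I--III, V]{Vig} and \cite[Chs.~9--13]{Voight}. An
$\oo$-lattice is a finitely generated $\oo$-module that spans $K^d$.

\begin{itemize}
\item[(S1)] Fix an $\oo$-lattice $M$. Then $M'\mapsto(M'_\pi)_\pi$ is a
  bijection from the $\oo$-lattices to the families of
  $\oo_\pi$-lattices that agree with $M_\pi$ for almost all $\pi$. It
  respects intersections and products, and an index is the product of
  the local indices.
\item[(S2)] Every right ideal of $\OO$ is principal.
\item[(S3)] For good $\pi$, one can identify $\OO_\pi$ with
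  $\mathrm{Mat}(2,\oo_\pi)$, so that $|x|^2$ and $\tr x$ become
  determinant and trace. At the remaining prime,
  $\JJ_2=\{x\in\HH(\QQ_2) : |x|^2\in\ZZ_2\}$.
\item[(S4)] $\mathrm{SO}(3,K)$ consists of the maps
  $R(q)\colon x\mapsto qxq^{-1}$ with $0\ne q\in\HH(K)$.
\end{itemize}

By rescaling, we always take $q$ to be \emph{primitive}, which means
that $q\in\OO$ and $q\notin\pi\OO$ for all $\pi$. If
$R\in\mathrm{SO}(4,K)$, the rotation $x\mapsto R(1)^{-1}R(x)$ fixes $1$,
so (S4) applies to it. Therefore, $\mathrm{SO}(4,K)$ consists of the
maps
\[
   R(q,r)\colon\; x\,\longmapsto\, \frac{q\,x\,\bar r}{|q|\,|r|}\, ,
\]
where $q,r$ are primitive and $|q|^2|r|^2$ is a square in $\oo$. Such a
pair is called \emph{admissible}. Let $\sigma(q)$ be $|q|^2$ if
$\OO=\II$, and the odd part of $|q|^2$ if $\OO=\JJ$. (For $K=\QQ$, the
quaternions in \cite{B} are primitive in $\ZZ^4$ instead. This changes
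$q$ by at most a factor $2$ and leaves $\sigma(q)$ unchanged.)
Finally, $\den R\in\oo$ is the least common denominator of the entries
of $R$.

\subsection{The examples and the result}

In the plane, we consider $\ZZ[\xi]$ with $\xi$ a primitive $\ell$th
root of unity. This is the square lattice for $\ell=4$ and the tenfold
module for $\ell=5$.

For $K=\QQ$, we have the cubic lattices $\gG_P=\ZZ^3$,
$\gG_B=\im\JJ=\ZZ^3\cup(\frac12(1,1,1)+\ZZ^3)$ and
$\gG_F=\{x\in\ZZ^3 : |x|^2 \text{ even}\}$, and the hypercubic lattices
$\ZZ^4$, $\JJ=D_4^*$ and $D_4=\{x\in\JJ : |x|^2\text{ even}\}$.

For $K=\QQ(\tau)$, we have the ring $\II$, the cubic module
$\MM_C=\oo^3$, and the icosahedral modules
\begin{align*}
  \MM_B &= \{y\in\oo^3 : \tau^2y_1+\tau y_2+y_3\equiv0 \bmod 2\},\\
  \MM_P &= \{y\in\MM_B : y_1+y_2+y_3\equiv 0 \text{ or } \tau \bmod 2\},\\
  \MM_F &= \{y\in\MM_B : y_1+y_2+y_3\equiv 0 \bmod 2\}.
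\end{align*}

Throughout, we abbreviate $n=N(\pi)$ and $t=n^{-s}$. With products
over the good primes of $\oo$, define
\[
  F(s)\,=\,\prod_\pi \frac{1+t}{1-nt}
  \qquad\text{and}\qquad
  G(s)\,=\,\prod_\pi
  \frac{1+(2n+1)t+(n+2)t^2+nt^3}{(1-n^2t)(1-nt^2)}\, .
\]
Thus $F(s)$ equals $\zeta_K(s)\zeta_K(s-1)/\zeta_K(2s)$, multiplied by
$(1-2^{1-s})/(1+2^{-s})$ if $K=\QQ$.

\begin{theorem}\label{main}
  \textup{(a)} The coincidence rotations of\/ $\ZZ[\xi]$ are the
  multiplications by the finite products
  $\varepsilon\prod_\omega(\omega/\bar\omega)^{m_\omega}$, and this
  representation is unique. Here, $\varepsilon$ is a root of unity in
  $\ZZ[\xi]$, $m_\omega\in\ZZ$, and $\omega$ runs through one member of
  each conjugate pair of primes over the rational primes
  $p=p(\omega)\equiv1\bmod\ell$. With $c=1$ for $\ell=4$ and $c=2$ for
  $\ell=5$, one has
  \[
    \gS \,=\, \prod_\omega p(\omega)^{|m_\omega|}
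    \qquad\text{and}\qquad
    \varPhi(s)\,=\,\varPsi(s)\,=\prod_{p\equiv1\,(\ell)}
    \Bigl(\frac{1+p^{-s}}{1-p^{-s}}\Bigr)^{c}.
  \]

  \textup{(b)} For the examples with $d=3$ and $d=4$, the group of
  coincidence isometries is\/ $\mathrm{O}(d,K)$. The index of $R=R(q)$
  or $R=R(q,r)$ and the generating functions are as follows.
  \[
  \renewcommand{\arraystretch}{1.6}
  \begin{array}{c|c|c|c}
    \gG & \gS(R) & \varPhi(s) & \varPsi(s)\\ \hline
    \gG_B,\gG_P,\gG_F & \sigma(q)=\den R & F(s) & F(s)\\
    \MM_B,\MM_P & N(\sigma(q)) & F(s) & F(s)\\
    \MM_F & N(\sigma(q)) & F(s) &
       \frac{1+4^{-s}-15\cdot16^{-s}}{1+4^{-s}}\,F(s)\\
    \MM_C & N(\den R) & \frac{1+4^{1-s}}{1+4^{-s}}\,F(s) &
       \frac{1-2\cdot4^{-s}}{1+4^{-s}}\,F(s)\\ \hline
    D_4,\JJ,\II & N(\lcm(\sigma(q),\sigma(r))) & F(s)F(s-1) & G(s)\\
    \ZZ^4 & \lcm(\sigma(q),\sigma(r),\den R) &
       (1+2^{1-s})F(s)F(s-1) & (1+2^{-s})\,G(s)
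  \end{array}
  \]
\end{theorem}

The index formulas and the series $\varPhi$ are those of \cite{B}, and
the counts $\varPsi$ for $d=4$ are due to \cite{BZ}. The statement on
the groups in (b) is immediate, because each $\gG$ has $\QQ$-span
$K^d$. Note also that such an $R$ has determinant $\pm1$ as a
$\QQ$-linear map, so that $\gS(R)=1$ is equivalent to $R\gG=\gG$.

The two entries $\den R$ for $d=3$ come from the following
observation, which is Zou's argument \cite{Zou} with $\oo$ in place of
$\ZZ$.

\begin{lemma}\label{den}
  For $\gG=\oo^3$ and $R\in\mathrm{O}(3,K)$, one has $\gS(R)=N(\den R)$.
\end{lemma}

\pf Write $R=U\diag(\delta_1,\delta_2,\delta_3)V$ with
$U,V\in\mathrm{GL}(3,\oo)$ and $\delta_{j+1}/\delta_j\in\oo$. As
$R^{-1}$ is the transpose of $R$, it has the same elementary divisors.
Up to units, they are therefore $\delta^{-1},1,\delta$, and
$\delta=\den R$. Hence $\gG\cap R\gG=U(\oo\oplus\oo\oplus\delta\oo)$.
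\qed

\section{Maximal orders: the basic cases}\label{orders}

\subsection{$\bs{d=2}$: the square lattice and the tenfold module}

For completeness, we prove part (a) by the argument of \cite{PBR}. The
coincidence rotations are the $w\in\QQ(\xi)$ with $w\bar w=1$. The ring
$\ZZ[\xi]$ is a principal ideal domain, and $w\bar w=1$ forces
conjugate primes to occur in $w$ with opposite exponents. A prime is
not associate to its conjugate exactly when it divides some
$p\equiv1\bmod\ell$, and such a $p$ splits into $c$ conjugate pairs of
primes of norm $p$. This gives the factorization, with a unit
$\varepsilon$ such that $\varepsilon\bar\varepsilon=1$. The Galois group
is Abelian, so all conjugates of $\varepsilon$ have modulus $1$, and
$\varepsilon$ is a root of unity by Kronecker's theorem.

If $w=\alpha/\beta$ in lowest terms, then
$\ZZ[\xi]\cap w\ZZ[\xi]=\alpha\ZZ[\xi]$, which has the index claimed.
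Both the copies and the intersections correspond bijectively to the
families $(m_\omega)$. So each $\omega$ contributes the factor
$\sum_{m\in\ZZ}p^{-|m|s}=(1+p^{-s})/(1-p^{-s})$ to $\varPhi$ and to
$\varPsi$. \qed

\subsection{$\bs{d=4}$: the Hurwitz ring and the icosian ring}

Let $\pi$ be good. We call a lattice $\gL\subseteq\oo_\pi^2$
\emph{primitive of level $a$} if $\oo_\pi^2/\gL\simeq\oo/\pi^a\oo$. Such
a lattice is spanned by $\pi^a\oo_\pi^2$ and one vector with coprime
entries $\lambda,\mu$. So these lattices correspond to the points
$(\lambda:\mu)$ of the projective line over $\oo/\pi^a\oo$, and their
number is
\[
   \psi_0=1,\qquad \psi_a=(n+1)\,n^{a-1}\quad (a\ge1).
\]
A primitive $q\in\OO$ has Smith normal form $\diag(1,\pi^a)$ with
$a=\ord_\pi|q|^2$, so $q\oo_\pi^2$ is primitive of level $a$. These
lattices can be prescribed freely.

\begin{lemma}\label{free}
  For each good $\pi$, let $\gL_\pi$ be a primitive lattice, of level
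  $0$ for almost all $\pi$. Then there is a primitive $q\in\OO$, with
  $|q|^2$ odd if $\OO=\JJ$, such that $q\oo_\pi^2=\gL_\pi$ for all good
  $\pi$.
\end{lemma}

\pf The matrices with both columns in $\gL_\pi$ form a right ideal of
$\OO_\pi$ that is not contained in $\pi\OO_\pi$. If $\OO=\JJ$, take the
ideal $\JJ_2$ at the prime $2$. By (S1), these are the completions of a
right ideal of $\OO$. By (S2), it has a generator $q$, and this $q$ has
the required properties. \qed

\begin{prop}\label{four}
  For $\gG=\OO$, the rotation $R=R(q,r)$ has index
  $N(\lcm(\sigma(q),\sigma(r)))$. Moreover, $\varPhi(s)=F(s)F(s-1)$ and
  $\varPsi(s)=G(s)$.
\end{prop}

\pf By (S3), every $R$ preserves $\JJ_2$, so only good primes matter.
Fix one, and write
\[
   q=u\,\diag(1,\pi^a)\,u' \quad\text{and}\quad
   \bar r=v'\diag(1,\pi^b)\,v ,
   \qquad u,u',v,v'\in\mathrm{GL}(2,\oo_\pi).
\]
By admissibility, $h=(a+b)/2$ and $k=(a-b)/2$ are integers. An array
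of integers in square brackets will denote the set of matrices whose
entries have at least these valuations. Since $\OO_\pi$ absorbs units
on either side, we obtain
\begin{equation}\label{key}
   \OO_\pi \,=\, u\val{0}{0}{0}{0}v
   \qquad\text{and}\qquad
   R\,\OO_\pi \,=\, \pi^{-h}q\,\OO_\pi\bar r \,=\, u\val{-h}{-k}{k}{h}v .
\end{equation}

\emph{The index.} The intersection can be taken entry by entry. Its
index in $\OO_\pi$ is $n^{h+|k|}=n^{\max(a,b)}$, which proves the index
formula.

\emph{The copies.} The lattice $R\,\OO_\pi$ depends only on $q\OO_\pi$
and $r\OO_\pi$, that is, on $\gL=q\oo_\pi^2$ and $\gL'=r\oo_\pi^2$. It
also determines these two primitive lattices, because the columns of
its elements span $\pi^{-h}\gL$ and the columns of their conjugates
span $\pi^{-h}\gL'$.

Pairs $(\gL,\gL')$ with levels $a\equiv b\bmod2$, almost all zero, can
be prescribed independently at the good primes. Indeed,
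Lemma~\ref{free} supplies $q$ and $r$, and $|q|^2|r|^2$ is then a square
times a totally positive unit. Such a unit is $1$ or an even power of
$\tau$, so $(q,r)$ is admissible. Hence $\varPhi$ is an Euler product
with factors
\begin{equation}\label{sum1}
   \sum_{a\equiv b\,(2)}\psi_a\,\psi_b\,t^{\max(a,b)} .
\end{equation}

\emph{The intersections.} Suppose $a\ge b$, so that $0\le k\le h$. By
\eqref{key},
\begin{equation}\label{cap}
  \OO_\pi\cap R\,\OO_\pi \,=\, u\val{0}{0}{k}{h}v
  \,=\, u\val{0}{0}{h}{h}v \,+\, u\val{k}{h}{k}{h}v .
\end{equation}
The two summands are $q\OO_\pi+\pi^h\OO_\pi$ and $\pi^k\OO_\pi\bar r$.
They are the largest right ideal and the largest left ideal inside the
intersection, since right ideals are stable under exchanging the
columns and left ideals under exchanging the rows. The case $a<b$ is
symmetric, and it is recognized by the largest right ideal lying in
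$\pi\OO_\pi$.

For $a\ge b$, the intersection is thus equivalent to the data $a$, $b$,
$\gL+\pi^h\oo_\pi^2$ and $\gL'$. As $\gL+\pi^h\oo_\pi^2$ can be any
primitive lattice of level $h$, the Euler factors of $\varPsi$ are
\begin{equation}\label{sum2}
   \sum_{a\equiv b\,(2)}\psi_{(a+b)/2}\,\psi_{\min(a,b)}\,t^{\max(a,b)} .
\end{equation}

It remains to sum geometric series. Separating the terms with
$\min(a,b)=0$, we find that \eqref{sum1} and \eqref{sum2} equal
\begin{align*}
  1+\frac{2n(n+1)t^2}{1-n^2t^2}
   +\frac{(n+1)^2t}{1-n^2t}\cdot\frac{1+n^2t^2}{1-n^2t^2}
  &\,=\, \frac{(1+t)(1+nt)}{(1-nt)(1-n^2t)}\, ,\\[1mm]
  1+\frac{2(n+1)t^2}{1-nt^2}
   +\frac{(n+1)^2t}{1-n^2t}\cdot\frac{1+nt^2}{1-nt^2}
  &\,=\, \frac{1+(2n+1)t+(n+2)t^2+nt^3}{(1-n^2t)(1-nt^2)}\, .
\end{align*}
These are the Euler factors of $F(s)F(s-1)$ and $G(s)$. \qed

\smallskip
Eq.~\eqref{cap} is the local form of the decomposition into one-sided
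ideals given in \cite{BZ}.

\subsection{$\bs{d=3}$: the imaginary parts}

We now specialize to $r=q$. The passage from orders to their imaginary
parts follows \cite{BPR}.

\begin{prop}\label{three}
  For $\gG=\im\OO$ and $R=R(q)$, one has
  $\gG\cap R\gG=\im(\OO\cap q\OO q^{-1})$. Moreover,
  $\gS(R)=N(\sigma(q))$ and $\varPhi=\varPsi=F$.
\end{prop}

\pf Put $\OO'=q\OO q^{-1}=R(q,q)\OO$, so that $R\gG=\im\OO'$. Suppose
that $x\in\OO$ and $x'\in\OO'$ have the same imaginary part. They
commute and are integral over $\oo$, so $x-x'\in K$ is integral and
lies in $\oo$. Hence $x\in\OO'$, which proves the first claim.

Under $\gG\simeq\OO/\oo$, the intersection thus becomes
$(\OO\cap\OO')/\oo$. Its index is $N(\sigma(q))$ by
Proposition~\ref{four}. It determines $\OO\cap\OO'$, and hence the family
$(q\oo_\pi^2)_\pi$, by \eqref{cap} with $a=b=h$. This family in turn
determines $\OO'$ and $R\gG$. So copies and intersections both
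correspond bijectively to the families of Lemma~\ref{free}, and the
Euler factors are $\sum_a\psi_at^a=(1+t)/(1-nt)$. \qed

\section{Lattices and crystals: the remaining cubic cases}\label{crystals}

Here $K=\QQ$. In each dimension, our lattices have the same
completions at all odd primes, so we only have to look at the prime
$2$.

\subsection{$\bs{d=3}$: the three cubic lattices}

\begin{prop}
  For each of $\gG_B$, $\gG_P$ and $\gG_F$, the rotation $R=R(q)$ has
  index $\sigma(q)=\den R$, and $\varPhi=\varPsi=F$.
\end{prop}

\pf Every $R$ preserves $(\gG_B)_2=\im\JJ_2$. Inside this lattice,
$(\gG_P)_2$ and $(\gG_F)_2$ are defined by $|x|^2\in\ZZ_2$ and by
$|x|^2\in2\ZZ_2$, so $R$ preserves them as well. By (S1), the three
lattices share $\gS$, $\varPhi$ and $\varPsi$. Now apply
Proposition~\ref{three} to $\gG_B$ and Lemma~\ref{den} to $\gG_P$. \qed

\subsection{$\bs{d=4}$: the two hypercubic lattices}

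Every $R\in\mathrm{SO}(4,\QQ)$ preserves $\JJ_2$ and
$(D_4)_2=\{x\in\JJ_2 : |x|^2\in2\ZZ_2\}$. So Proposition~\ref{four} holds
for $D_4$ as it does for $\JJ$. For $\ZZ^4$, each copy splits into
three, as observed in \cite{B,BZ}.

\begin{prop}
  For $\ZZ^4$, the rotation $R=R(q,r)$ has index
  $\lcm(\sigma(q),\sigma(r),\den R)$. Moreover,
  $\varPhi(s)=(1+2^{1-s})F(s)F(s-1)$ and $\varPsi(s)=(1+2^{-s})G(s)$.
\end{prop}

\pf Since $\JJ/D_4\simeq C_2\times C_2$, exactly three lattices lie
strictly between $D_4$ and $\JJ$, and any two of them meet in $D_4$. They
are $\ZZ^4$, $\rho\ZZ^4$ and $\rho^2\ZZ^4$, where
$\rho=\frac12(-1,1,1,1)$ is a unit of order $3$. Every $R$ permutes
their $2$-adic completions. So a copy $R\ZZ^4$ is given by the copy
$R\JJ$ together with one of these three completions. All three choices
occur, as we may replace $R$ by $x\mapsto R(\rho^jx)$.

For one choice, the local index at $2$ is $1$ and $\den R$ is odd. The
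other two give the same local intersection $(D_4)_2$, of index $2$. For
them, $\den R$ is twice an odd number, because $2\JJ\subset\ZZ^4$. This
yields the Euler factors $1+2\cdot2^{-s}$ and $1+2^{-s}$. It also proves
the index formula, since \eqref{key} shows that
$\ord_p\den R=h\le\max(a,b)$ for odd $p$. \qed

\section{Modules and quasicrystals: the modules of rank $6$}\label{quasi}

Now $K=\QQ(\tau)$. The number $2$ is prime in $\oo$, with residue field
$\FF_4$.

\subsection{$\bs{d=3}$: the three icosahedral modules}

The module $2\im\II$ is spanned over $\oo$ by $(2,0,0)$, $(1,1,1)$ and
$(\tau,0,1)$. It lies in $\MM_B$, and both have index $4$ in $\oo^3$, so
$\MM_B=2\im\II$. Let $\theta\colon\MM_B\to\FF_4$ be the sum of the
coordinates modulo $2$. Then $\MM_B$, $\MM_P$ and $\MM_F$ are the modules
$\theta^{-1}(T)$ for the subgroups $T=\FF_4$, $\{0,\tau\}$ and $\{0\}$.
On the four generators of $\II$, one checks that
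\begin{equation}\label{theta}
   \theta(2\im x) \,=\, \tr x \bmod 2 \qquad (x\in\II).
\end{equation}
In particular, $\MM_F=2\,\II^0$, where the superscript $0$ denotes the
elements of trace zero.

\begin{prop}\label{ico}
  For each icosahedral module, $R=R(q)$ has index $N(\sigma(q))$, and
  $\varPhi=F$. For $\MM_B$ and $\MM_P$, one also has $\varPsi=F$.
\end{prop}

\pf Proposition~\ref{three} settles $\MM_B$ and shows that
$X=\MM_B\cap R\MM_B$ equals $2\im(\II\cap q\II q^{-1})$. The trace is
invariant under $x\mapsto q^{-1}xq$, so \eqref{theta} gives
$\theta(R^{-1}y)=\theta(y)$ for $y\in X$. For $\MM=\theta^{-1}(T)$, this
implies $\MM\cap R\MM=X\cap\MM$.

With $q=u\diag(1,2^a)u'$ as before, $\II_2\cap q\II_2q^{-1}$ contains the
element $u\diag(1,0)u^{-1}$ of trace $1$. Hence $\theta(X)=\FF_4$ and
$X+\MM=\MM_B$, so that $[\MM:X\cap\MM]=[\MM_B:X]$. The three modules thus
have the same index function. They then have the same symmetry
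rotations, and the same $\varPhi$.

Finally, $X\cap\MM_P$ contains the kernel of $\theta|_X$ and an element
outside it, so its $\oo$-span is $X$. Distinct intersections for
$\MM_B$ therefore give distinct intersections for $\MM_P$. \qed

\subsection{The related cubic module}\label{cubmod}

At all primes other than $2$, the module $\MM_C$ agrees with $\im\II$.
At $2$, we use the tree of \cite[Ch.~II, \S1]{Serre}. Its vertices are
the lattices $\gL\subset K_2^2$ up to scalars, or equivalently the orders
$\End(\gL)$. Each vertex has $5$ neighbours, and $\mathrm{GL}(2,K_2)$ acts
by automorphisms. In a suitable basis, a path of length $a$ from $A$ to
$B$ consists of the orders $\sval{0}{-j}{j}{0}$ with $0\le j\le a$.
Consequently, $A\cap B$ lies in every order on the path, and
$[A^0:(A\cap B)^0]=4^a$.

For an edge $e=\{A,B\}$, put $C(e)=(A\cap B)^0$. Two distinct edges
$e,e'$ are the first and the last edge of a unique path. If it runs from
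$A$ to $B$ and has length $m+1\ge2$, then
\begin{equation}\label{edges}
   C(e)\cap C(e') \,=\, (A\cap B)^0
   \quad\text{has index $4^m$ in $C(e)$.}
\end{equation}
In particular, $C(e)\neq C(e')$.

\begin{prop}
  For $\MM_C$, one has $\gS(R)=N(\den R)$ and
  $\varPhi(s)=\frac{1+4^{1-s}}{1+4^{-s}}\,F(s)$.
\end{prop}

\pf The index formula is Lemma~\ref{den}. Since $|1+i|^2=2$, the orders
$\II_2$ and $(1+i)\II_2(1+i)^{-1}$ form an edge $e_0$. Both contain
$\MM_C$, as $R(1+i)$ is a symmetry of $\MM_C$. Since
$[\II^0:\MM_C]=[\MM_F:2\oo^3]=4$, we conclude that $(\MM_C)_2=C(e_0)$. A
copy $R(q)\MM_C$ is therefore equivalent to the family
$(q\oo_\pi^2)_{\pi\ne2}$ together with the edge $qe_0$.

All combinations occur. By Lemma~\ref{free}, we can prescribe the family
and the end point $q\II_2q^{-1}$ of $qe_0$. The unit
$\eta=\frac12(1-\tau,\tau,0,1)$ of $\II$ acts as a rotation of order $5$,
which is not a symmetry of $\MM_C$. So it permutes the five edges at
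$\II_2$ cyclically, and replacing $q$ by $q\eta^j$ produces every edge at
the prescribed end point.

For each $m\ge1$, there are $2\cdot4^m$ paths of length $m+1$ with first
edge $e_0$. By \eqref{edges}, the Euler factor at $2$ is
$1+\sum_{m\ge1}2\cdot4^mt^m=(1+4t)/(1-4t)$, with $t=4^{-s}$. It replaces
the factor $(1+t)/(1-4t)$ of $F$. \qed

\smallskip
This proves Theorem~\ref{main}, apart from the corrected series
$\varPsi$ for $\MM_F$ and $\MM_C$, which are derived in the Appendix.

\section{Concluding remarks}

The index formula in Proposition~\ref{four} is a purely local
statement. Global arithmetic enters the enumeration at two places:
(S2) turns local data into quaternions, and the fact that totally
positive units are squares makes the resulting pairs admissible. Over
other fields, Eq.~\eqref{key} remains valid at every prime where the
order is a full matrix ring, but one has to decide which families of
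local lattices come from rotations.

We have only dealt with linear isometries of lattices and modules. The
window corrections for individual quasiperiodic tilings, discussed in
\cite{B,PBR}, are a separate matter.

\appendix
\section{The number of CSMs of $\MM_F$ and $\MM_C$}

For these two modules, different copies can have the same intersection.
For instance, the four copies $R(\eta)^j\MM_C$ with $1\le j\le4$ all meet
$\MM_C$ in $\MM_B$. Away from $2$, both modules agree with $\im\II$, and we
have seen that the primes can be treated independently. So only the
Euler factor of $\varPsi$ at $2$ has to be found. We put $t=4^{-s}$.

Let $\gL$ be the primitive lattice of level $a\ge1$ that belongs to
$(\lambda:\mu)$. A matrix
$\left(\begin{smallmatrix}\alpha&\beta\\ \gamma&-\alpha
\end{smallmatrix}\right)\in\II_2^0$ preserves $\gL$ if and only if
\begin{equation}\label{conic}
   \lambda^2\gamma-2\lambda\mu\,\alpha-\mu^2\beta \,\equiv\, 0 \bmod 2^a .
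\end{equation}
Two surjective linear forms with values in $\oo/2^a\oo$ have the same
kernel exactly when they differ by a unit. So $(\II_2\cap\End(\gL))^0$ is
equivalent to $a$ together with the point
$(\lambda^2:2\lambda\mu:\mu^2)$ modulo $2^a$. For $a=1$, this point
determines $(\lambda:\mu)$, since squaring is injective on $\FF_4$. For
$a\ge2$, we may assume $\lambda=1$ by symmetry, and $(2\mu,\mu^2)$ modulo
$2^a$ carries the same information as $\mu$ modulo $2^{a-1}$. In terms of
the tree, the module records the path from $\II_2$ to $\End(\gL)$ except
for its last edge.

For $\MM_F=2\,\II^0$, the Euler factor is therefore
\[
   1+\psi_1t+\sum_{a\ge2}\psi_{a-1}t^a \,=\, \frac{1+t-15t^2}{1-4t}\, .
\]

For $\MM_C$, we apply this to the paths of length $m+1\ge2$ in
\eqref{edges}, with $e=e_0$. Choose the basis of $\oo_2^2$ so that $e_0$
joins $\II_2$ to the point $(1:0)$ of level $1$. The paths that start at
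$\II_2$ give $4^{m-1}$ distinct intersections. For them, $\lambda=1$ and
$\mu\in2\oo_2$, so \eqref{conic} forces $\gamma\in4\oo_2$ and leaves $\beta$
free. Conjugation by
$\left(\begin{smallmatrix}0&1\\2&0\end{smallmatrix}\right)$ reverses $e_0$
and exchanges $\beta$ with $\gamma/2$. So the paths in the other direction
also give $4^{m-1}$ intersections, and these are new because they satisfy
$\beta\in2\oo_2$. The Euler factor is
\[
   1+\sum_{m\ge1}2\cdot4^{m-1}t^m \,=\, \frac{1-2t}{1-4t}\, .
\]
This completes the proof of Theorem~\ref{main}. \qed

\smallskip
Thus $\MM_F$ has $20$ copies but only $5$ CSMs of index $16$, and $\MM_C$
has $8$ copies but only $2$ CSMs of index $4$.

\end{document}
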